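# Holographic QCD Running Coupling for Light Quarks: Sharp Threshold for Magnetic Suppression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the running coupling $\alpha$ of the bottom-up holographic light-quark model responds to a magnetic field. Earlier numerical work concluded that $\alpha$ decreases with the field parameter $|c_B|$ at fixed temperature and chemical potential. We prove that this holds for all temperatures, chemical potentials and energies with $\alpha\le1$ precisely up to a threshold $|c_B|=h_*$, where $0.0138<h_*<0.0157$ GeV². Above the threshold the effect reverses at high temperature. At the previously studied value $c_B=-0.05$ GeV², the coupling is suppressed in cold matter but enhanced for all $T\ge0.55$ GeV. No field-independent choice of the point where the dilaton vanishes removes the reversal. A boundary condition at the horizon, which leaves all zero-field results unchanged, gives suppression in the plasma at arbitrarily strong fields. We also prove that the 1st order transition temperature decreases with the field at every chemical potential.

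## 1 Introduction

The aim of this paper is to establish when a magnetic field lowers the running coupling in holographic QCD. We work with the magnetized light-quark model of [1, 2], which extends the isotropic model of [3].

In this model the coupling is the exponential of the dilaton, so it depends on the dilaton boundary condition. A condition that reproduces the lattice string tension was introduced in [4] and applied to the isotropic running coupling in [5]. Aref'eva, Hajilou, Nikolaev and Slepov [1] kept this condition at non-zero field. They compared density plots for $c_B=0$ and $c_B=-0.05$ GeV² at three energies, and concluded that $\alpha$ decreases with the field at fixed $T$ and $\mu$. The same conclusion was later reached numerically for heavy quarks [6]; see [7] for a recent account.

Suppression was also found numerically for a coupling defined through the quark–antiquark free energy [8]. In perturbative QCD, the sign of the response depends on whether the temperature or the field is the largest scale [9]. We know of no analytic determination of the sign in the model of [1].

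The question is not straightforward, because the field acts in two ways. It deforms the dilaton profile, and it moves the horizon, discontinuously at a 1st order transition. We control the horizon by varying the field at fixed entropy. This gives a monotonicity theorem that remains valid across phase transitions. We then compare the two effects. The result is a proof of the observation of [1] over a continuous range of parameters, together with the exact field at which it stops being universally true. We also identify the cause of the failure and give a boundary condition that avoids it.

Sect. 2 recalls the model and proves the thermodynamic theorem. Sect. 3 contains the results on the running coupling, and Sect. 4 summarizes them. Appendix A derives the thermodynamic inequalities, and Appendix B collects the estimates of the dilaton. All decimal constants in the proofs come from evaluating elementary functions.

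## 2 Holographic Model

### 2.1 Background Setup

The action and the metric are [1, 2]

$$
\mathcal S=\int\frac{d^5x\sqrt{-\mathfrak g}}{16\pi G_5}\Big[R-\frac{f_1}{4}F_{(1)}^2-\frac{f_B}{4}F_{(B)}^2-\frac12(\partial\varphi)^2-V\Big],
$$

$$
ds^2=\frac{e^{2\mathcal A(z)}}{z^2}\Big[-g\,dt^2+dx^2+dy_1^2+e^{-hz^2}dy_2^2+\frac{dz^2}{g}\Big].
$$

Here $h=-c_B\ge0$ measures the square of the magnetic field. We set $L=G_5=1$, take $\mu\ge0$, and express all quantities in powers of GeV. For light quarks,

$$
\mathcal A=-a\ln(1+bz^2),\qquad f_1=e^{-cz^2-\mathcal A},\qquad a=4.046,\quad b=0.01613,\quad c=0.227 .
$$

Put $k=c+h/2$. The solution with horizon $z_h$ and chemical potential $\mu$ has [1, Appendix A]

$$
g=e^{-hz^2}\Big[1-\frac{I_1(z)}{I_1(z_h)}+\frac{2k\mu^2}{(e^{kz_h^2}-1)^2}\Big(I_2(z)-\frac{I_2(z_h)}{I_1(z_h)}I_1(z)\Big)\Big], \tag{2.1}
$$

$$
I_1(z)=\int_0^z\xi^3e^{-3\mathcal A+3h\xi^2/2}d\xi,\qquad I_2(z)=\int_0^z\xi^3e^{-3\mathcal A+3h\xi^2/2+k\xi^2}d\xi .
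$$

The dilaton obeys $\varphi'=p$, where

$$
p(z;h)=\sqrt{P(z)+2h-2h^2z^2},\qquad P(z)=12ab\,\frac{3+(1+2a)bz^2}{(1+bz^2)^2}. \tag{2.2}
$$

The functions $V$ and $f_B$ are reconstructed from the remaining equations and will not be needed.

Since $p^2/z^2$ strictly decreases with $z$, the dilaton at $h>0$ is real up to a single zero of $p^2$. A similar restriction was noted in [10]. We consider only states in which $p$ is real up to the horizon and up to the point where the dilaton boundary condition is imposed.

It is useful to introduce $n(z)=-3z\mathcal A'(z)$. For light quarks $n=6abz^2/(1+bz^2)$, so

$$
n\le0.392z^2,\qquad n\le1.55z,\qquad n<6a . \tag{2.3}
$$

In particular,

$$
n\ \text{is nondecreasing},\qquad 0\le n(z)\le2cz^2 . \tag{2.4}
$$

### 2.2 Thermodynamics and Background Phase Transition

Write $\chi=hz_h^2$, $n=n(z_h)$ and $\Sigma=3+n+\chi$. By (2.1), the entropy density and the Hawking temperature $\Theta=-g'(z_h)/4\pi$ are

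$$
s=\frac{e^{3\mathcal A(z_h)-\chi/2}}{4z_h^3},\qquad \Theta=\Theta_0(1-\mu^2M),\qquad \Theta_0=\frac1{16\pi sI_1},\qquad M=2k\,\frac{e^{kz_h^2}I_1-I_2}{(e^{kz_h^2}-1)^2}>0, \tag{2.5}
$$

with $I_{1,2}$ evaluated at $z_h$. Appendix A gives

$$
\frac{e^{-\chi}}{\pi z_h}\le\Theta_0\le e^{-\chi}\,\frac{4+n+3\chi}{4\pi z_h}\le\frac{4+n}{4\pi z_h}. \tag{2.6}
$$

As in [2, 5], the family of black holes starts at $z_h=0$ and ends at the first zero of $\Theta$, if there is one. We call these horizons admissible. The entropy decreases with $z_h$, so it can be used to label them.

The equilibrium state at temperature $T>0$ is the solution of $\Theta=T$ with the least free energy $F=-\int s\,d\Theta$. Integrating by parts, the difference of $F$ between two such solutions equals the difference of

$$
\Omega(s)=\int^s(\Theta-T)\,ds .
$$

By (2.3) and (2.6), $\Theta\to0$ at the low-entropy end of the family. At the other end $M\to0$ and $\Theta\to\infty$. Hence equilibrium states exist and are the global minima of $\Omega$.

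The derivative with respect to the field at fixed entropy is

$$
D=\partial_h-\frac{z_h^3}{2\Sigma}\,\partial_{z_h}. \tag{2.7}
$$

In Appendix A we derive from (2.4) the two inequalities

$$
D\ln I_1\ge\frac{z_h^2\,(2+n)}{2\Sigma},\qquad D\ln M\ge\frac{z_h^2\,(1+2n)}{8\Sigma}. \tag{2.8}
$$

With (2.5) they imply that every admissible black hole, stable or not, satisfies

$$
D\ln\Theta\le-\frac{z_h^2(2+n)}{2\Sigma}\le-\frac{z_h^2}{3+hz_h^2}. \tag{2.9}
$$

**Theorem 1.** *Let the scale factor be field independent and satisfy (2.4). Consider equilibrium states at two distinct points with $T_1\le T_2$, $\mu_1\le\mu_2$, $h_1\le h_2$. Their entropies and horizons satisfy $s_1<s_2$ and $z_1>z_2$. On a smooth 1st order transition surface $T=T_c(\mu,h)$ with coexisting horizons $z_-<z_+$,*

$$
\frac{\partial\ln T_c}{\partial h}\le-\frac{z_-^2}{3+hz_-^2}<0 . \tag{2.10}
$$

*Proof.* Suppose $s_2\le s_1$. All $s\ge s_2$ are admissible at the second point. Since $DM>0$, they are also admissible at the first. By (2.5) and (2.9), for these $s$,

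$$
\Theta(s;\mu_1,h_1)-T_1>\Theta(s;\mu_2,h_2)-T_2 .
$$

This excludes $s_1=s_2$, where both sides would vanish. If $s_2<s_1$, integration gives the contradiction

$$
0\ge\Omega_1(s_1)-\Omega_1(s_2)>\Omega_2(s_1)-\Omega_2(s_2)\ge0 .
$$

Thus $s_1<s_2$. As $s$ decreases with both $z_h$ and $h$, it follows that $z_2<z_1$.

At coexistence, $\int(\Theta-T_c)\,ds=0$ between the two phases, and the integrand vanishes at both ends. So $T_c$ is the mean of $\Theta$ over this entropy interval, and $\partial_hT_c$ is the mean of $D\Theta$. Now (2.9) gives (2.10). ∎

The comparison of minima is the standard argument of monotone comparative statics [11]. The last step is a Clausius–Clapeyron argument, compare [12]. The new input is (2.8). Inequality (2.10) proves the inverse magnetic catalysis found numerically in [2].

## 3 Running Coupling in a Strong Magnetic Field

The coupling is $\alpha=e^{\varphi(z)}$ [13], and the energy scale is $E=e^{\mathcal A(z)}/z$ [14]. Fixing $E$ therefore fixes $z$, independently of $h$. The boundary condition of [1, 4, 5] is

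$$
\varphi(z_0)=0,\qquad z_0=\mathfrak z(z_h)=10e^{-z_h/4}+0.1 . \tag{3.1}
$$

It gives

$$
\ln\alpha=\int_{\mathfrak z(z_h)}^zp(\xi;h)\,d\xi . \tag{3.2}
$$

At fixed $h$ and $z$ this increases with $z_h$. By Theorem 1, $\alpha$ strictly decreases with $T$ and with $\mu$. When a growing field carries the system across a 1st order transition, $\ln\alpha$ jumps down by the energy-independent amount $\int_{\mathfrak z(z_+)}^{\mathfrak z(z_-)}p\,d\xi$.

Where $z_h$ depends smoothly on $h$, the response at fixed $(E,\mu,T)$ is

$$
\frac{\partial\ln\alpha}{\partial h}=G(z;h)-G(z_0;h)-p(z_0;h)\,\mathfrak z'(z_h)\frac{\partial z_h}{\partial h},\qquad G(z;h)=\int_0^z\frac{1-2h\xi^2}{p(\xi;h)}\,d\xi . \tag{3.3}
$$

The motion of the horizon always lowers $\alpha$, but the difference of the $G$'s can have either sign.

Below we compare two fields $h_1<h_2$ at the same $(E,\mu,T)$. We denote the equilibrium horizons by $z_1>z_2$ and the couplings by $\alpha_1,\alpha_2$, and we put $\mathfrak z_i=\mathfrak z(z_i)$. An energy is allowed if it lies outside both horizons, that is, if $z\le z_2$.

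### 3.1 Threshold Field

Let $\zeta=\mathfrak z(0)=10.1$. The coupling (3.2) remains real as $T\to\infty$ only for $h\le h_{\max}\approx0.104$, where $h_{\max}$ solves $p(\zeta;h)=0$.

The function $p$ is strictly concave in $h$, and $G=\int\partial_hp\,d\xi$. Hence $G(\zeta;h)$ strictly decreases with $h$. We define $h_*$ as its unique zero. Appendix B.1 shows that this zero exists and locates it:

$$
\int_0^{10.1}\frac{(1-2h_*\xi^2)\,d\xi}{\sqrt{P(\xi)+2h_*-2h_*^2\xi^2}}=0,\qquad 0.0138<h_*<0.0157 . \tag{3.4}
$$

**Theorem 2.**

*(a) If $0\le h_1<h_2\le h_*$, then $\alpha_2<\alpha_1$ for all $T$, $\mu$ and allowed $E$ with $\alpha_1\le1$.*

*(b) For states with $z_2\ge3$, the same holds for all $0\le h_1<h_2\le0.1$.*

*(c) If $h_*\le h_1<h_2\le h_{\max}$, then at all sufficiently high $T$ one has $\alpha_1<\alpha_2<1$ for every $\mu$ and every allowed $E$.*

*(d) For every $z>0.1$, at $\mu=0$ and sufficiently low $T$, one has $\partial\alpha/\partial h>0$ at $h=0$.*

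Part (c) shows that $h_*$ cannot be increased in (a). In (d), $\alpha\to\exp\int_{0.1}^z\sqrt P\,d\xi$ as $T\to0$, and this is arbitrarily close to 1 for $z$ near $0.1$. So the constant in the condition $\alpha_1\le1$ is also optimal.

*Proof.* (a) The hypotheses mean that $z\le\min(z_1,\mathfrak z_1)$. Appendix B.1 shows that

$$
G(z;h)\le G(\mathfrak z(z_h);h)\qquad\text{for } h\le h_*,\quad z\le\min\big(z_h,\mathfrak z(z_h)\big). \tag{3.5}
$$

Thus raising $h$ from $h_1$ to $h_2$ in (3.2) at fixed horizon $z_1$ does not increase $\alpha$. Moving the horizon from $z_1$ to $z_2$ then strictly decreases it.

(b) Start at $(z_1,h_1)$ and raise $h$ to $h_2$ at fixed entropy. The horizon decreases along this path. It stays above $z_2\ge3$, because $s_1<s_2$. The inequality $z\le\mathfrak z(z_h)$ is preserved. Appendix B.2 shows that $D\ln\alpha<0$ under these conditions. Moving the horizon on to $z_2$ lowers $\alpha$ further.

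(c) By (2.6), $z_h\le(4+6a)/4\pi T$. Therefore $\ln\alpha\to-\int_0^\zeta p\,d\xi$ as $T\to\infty$, uniformly in $\mu$ and in allowed $E$. This limit is negative, and its $h$-derivative $-G(\zeta;h)$ is positive for $h>h_*$.

(d) At $h=\mu=0$, every solution of $\Theta=T$ has $z_h\ge1/\pi T$. Appendix A shows that $z_h\partial_{z_h}\ln\Theta_0\to-1$ as $z_h\to\infty$. At low $T$ the solution is therefore unique and nondegenerate. By (2.6) and the implicit function theorem, it remains so for small $h$. Formula (A.4) then gives $|\partial z_h/\partial h|\le2z_h^3$ at $h=0$. The last term of (3.3) is $O(z_h^3e^{-z_h/4})$, so the response tends to $\int_{0.1}^zP^{-1/2}d\xi>0$. ∎

### 3.2 The Field $c_B=-0.05$ GeV²

The field used in [1] lies above the threshold. For the comparison made there we can give explicit regions for both signs, with no restriction on $\alpha$.

**Theorem 3.** *Let $h_1=0$ and $h_2=0.05$.*

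*(a) If $z_2\ge5/4$, then $\alpha_2<\alpha_1$ at every allowed $E$. This includes all states with $T<0.235\,(1-0.4\mu^2)$.*

*(b) If $T\ge0.55$, then $\alpha_2>\alpha_1$ for every $\mu$ and every allowed $E$. The limit of $\alpha_2/\alpha_1$ as $T\to\infty$ exceeds $1.22$.*

The proof is in Appendix B.3.

For a concrete example take $z=0.5$, that is, $E=1.9677$ GeV, one of the three energies of [1]. By (2.6), this energy is allowed at $\mu=0$ for $T\le0.62$. The field therefore raises the coupling at this energy for all $0.55\le T\le0.62$ GeV.

### 3.3 Other Choices of $\mathfrak z$

One might try to restore suppression by choosing another function in (3.1). This is not possible.

**Theorem 4.** *Let $\mathfrak z:(0,\infty)\to[0,\infty)$ be any differentiable function independent of $h$, and impose $\varphi(\mathfrak z(z_h))=0$. Then there are equilibrium states with $\mu=0$, a real dilaton and arbitrarily high $T$ in which $\partial\alpha/\partial h>0$ at some allowed energy.*

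*Proof.* Fix $\varepsilon\le0.01$ and consider $z_h\le\varepsilon$. Reality of $p(z_h)$ implies $\chi<2$, so $\Theta_0\ge e^{-2}/\pi\varepsilon>4$. By (A.4), $\Theta_0$ strictly decreases for horizons in $(0,1]$. By (2.3) and (2.6), it is below 1 for larger horizons. So the black hole is the only one at its temperature, and it is the equilibrium state. By (A.4), $\partial z_h/\partial h$ is negative and bounded.

Suppose first that $\mathfrak z(z_h)<z_h$ for all $z_h\le\varepsilon$. Then $\mathfrak z(0^+)=0$. Since $\mathfrak z\ge0$, we have $\mathfrak z'(z_h)\ge0$ for some $z_h\le\varepsilon$. Take $h=0$ and $z_0<z<z_h$. Then (3.3) is positive.

Otherwise, fix $z_h\le\varepsilon$ with $z_0=\mathfrak z(z_h)\ge z_h$. Differentiating $\xi p$ with respect to $\xi$ and integrating gives the identity

$$
2h\,G(z_0;h)=z_0\,p(z_0;h)-\int_0^{z_0}\frac{(\xi^2P)'}{2\xi\,p}\,d\xi . \tag{3.6}
$$

Here $(\xi^2P)'>0$ by (B.2). Let $h$ increase to the value at which $p(z_0;h)=0$. The dilaton stays real on $[0,z_0]$. By (3.6), $G(z_0;h)$ is eventually below a fixed negative number, while the last term of (3.3) tends to zero. For small $z$ we have $G(z;h)>0$. So (3.3) is again positive. ∎

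### 3.4 Boundary Condition at the Horizon

The origin of the high-temperature reversal can be read from (2.2). At high $T$ the point (3.1) lies far behind the horizon, where the term $-2h^2\xi^2$ lowers $p$. The coupling outside the horizon inherits this through its normalization.

At zero field, (3.1) is equivalent to prescribing the horizon value

$$
\varphi(z_h)=\int_{\mathfrak z(z_h)}^{z_h}\sqrt{P(\xi)}\,d\xi . \tag{3.7}
$$

We propose to keep (3.7), rather than (3.1), when the field is switched on. This changes neither the metric nor the phase diagram. The simpler condition $\varphi(z_h)=0$ was used in [15], but it does not reproduce the lattice string tension [5]. Condition (3.7) retains that fit, since the fit is made at $h=0$. The resulting coupling is

$$
\ln\alpha^H=\int_{\mathfrak z(z_h)}^z\sqrt P\,d\xi-\int_z^{z_h}\big(p-\sqrt P\big)\,d\xi . \tag{3.8}
$$

**Theorem 5.** *The following hold for every $\mu$ and every allowed $E$.*

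*(a) For any $h>0$, if the equilibrium horizon at this field obeys $hz_h^2\le1$, then the dilaton is real and $\alpha^H(h)<\alpha^H(0)$. The hypothesis holds whenever $T\ge0.05+0.21\sqrt h$. It also holds at any $T>0$ for sufficiently small $h$.*

*(b) If $0\le h_1<h_2\le4$ and $T\ge0.08+0.38\sqrt{h_2}$, then $\alpha^H(h_2)<\alpha^H(h_1)$.*

*Proof.* By (2.3) and (2.6), a horizon with $\chi\ge\chi_0$ has

$$
\Theta\le\frac{e^{-\chi_0}}{4\pi}\Big[(4+3\chi_0)\sqrt{h/\chi_0}+1.55\Big]. \tag{3.9}
$$

This is less than $0.05+0.21\sqrt h$ for $\chi_0=1$, and less than $0.08+0.38\sqrt h$ for $\chi_0=1/2$.

(a) If $\chi\le1$, then $p\ge\sqrt P$ on $[0,z_h]$, so the second integral in (3.8) is nonnegative. The first is strictly smaller than at $h=0$, by Theorem 1. The two sufficient conditions follow from (3.9) and from $z_h\le(4+6a)/4\pi T$.

(b) By (3.9), both states have $\chi\le1/2$. By (2.6), $z_1\le30$. In this range,

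$$
\frac{\partial\ln\alpha^H}{\partial z_h}=|\mathfrak z'|\sqrt{P(\mathfrak z)}-\big(p-\sqrt P\big)(z_h)\ge3.5e^{-z_h/4}-\frac{h}{\sqrt{P(z_h)}}>0, \tag{3.10}
$$

as checked in Appendix B.4. So moving the horizon from $z_1$ to $z_2$ at field $h_1$ lowers $\alpha^H$. Next raise the field to $h_2$ at fixed horizon $z_2$. Along this step,

$$
\partial_h\ln\alpha^H=-\int_z^{z_2}\frac{1-2h\xi^2}{p}\,d\xi\le0 .\qquad∎
$$

## 4 Conclusion

We have analyzed the magnetic response of the running coupling in the light-quark model, with the equilibrium state selected by its free energy. The results are as follows.

- The equilibrium horizon $z_h$ strictly decreases with $T$, $\mu$ and $|c_B|$. The 1st order transition temperature falls with the field, and $\alpha$ jumps down when a growing field drives the transition.
- With the boundary condition (3.1), suppression holds throughout the region $\alpha\le1$ exactly up to $|c_B|=h_*$. For $z_h\ge3$ GeV⁻¹ it continues to $|c_B|=0.1$ GeV².
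- At $c_B=-0.05$ GeV² the coupling is suppressed for $z_h\ge1.25$ GeV⁻¹ and enhanced for $T\ge0.55$ GeV. The conclusion of [1] thus needs a restriction on the temperature.
- No field-independent function $\mathfrak z(z_h)$ gives suppression everywhere.
- The horizon condition (3.7) gives suppression relative to zero field at all energies and chemical potentials, for arbitrarily strong fields, whenever $T\ge0.05\ \text{GeV}+0.21\sqrt{|c_B|}$.

We have not located the change of sign between the two regions of Theorem 3. Like those of [1], our results concern a reconstructed model, whose potential depends on the thermal state [16].

The heavy-quark model [6] is not covered, because its scale factor depends on $c_B$. It does, however, use a decreasing function $\mathfrak z$. Wherever its transition line between two black hole phases rises with the field, $\alpha$ must therefore jump up as the field grows.

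## Appendix A. Thermodynamic Inequalities

Put $U=z_h^2$ and $\kappa=kU=cU+\chi/2$. For $0\le u\le1$ define

$$
W(u)=e^{-3\mathcal A(z_h\sqrt u)+3\chi u/2},\qquad n_u=n(z_h\sqrt u)\in[0,n].
$$

The function $W$ is nondecreasing. The substitution $\xi^2=Uu$ gives

$$
I_1=\frac{U^2}2\int_0^1uW\,du,\qquad M=U\,\frac{\iint_{0<u<v<1}uW(u)e^{\kappa v}\,du\,dv}{\big(\int_0^1e^{\kappa v}dv\big)^2}. \tag{A.1}
$$

Let $\langle\cdot\rangle$ be the average with weight $uW$ on $[0,1]$. Let $\langle\!\langle\cdot\rangle\!\rangle$ be the average with weight $uW(u)e^{\kappa v}$ on the triangle. Let $m\ge1/2$ be the mean of $v$ with weight $e^{\kappa v}$ on $[0,1]$, and put $\gamma=2m-\langle\!\langle v\rangle\!\rangle$.

Multiplying a weight by a nondecreasing function cannot lower the mean of a nondecreasing function (Chebyshev's inequality). We apply this to the weight $u$ on $[0,1]$ and on $[0,v]$. We also apply it to the marginal weight of $v$, which is $v^2e^{\kappa v}\int_0^1uW(uv)\,du$. The results are

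$$
\langle u\rangle\ge\tfrac23,\qquad\langle\!\langle u\rangle\!\rangle\ge\tfrac23\langle\!\langle v\rangle\!\rangle,\qquad\langle\!\langle v\rangle\!\rangle\ge\max(\tfrac34,m),\qquad0\le\gamma\le\langle\!\langle v\rangle\!\rangle\le1 . \tag{A.2}
$$

Differentiating (A.1), we find

$$
\begin{aligned}
\partial_h\ln I_1&=\tfrac32U\langle u\rangle, & z_h\partial_{z_h}\ln I_1&=4+\langle n_u\rangle+3\chi\langle u\rangle,\\
\partial_h\ln M&=\tfrac12U\big(3\langle\!\langle u\rangle\!\rangle-\gamma\big),\quad & z_h\partial_{z_h}\ln M&=2+\langle\!\langle n_u\rangle\!\rangle+3\chi\langle\!\langle u\rangle\!\rangle-2\kappa\gamma .
\end{aligned} \tag{A.3}
$$

Therefore

$$
\frac{2\Sigma}UD\ln I_1=3(3+n)\langle u\rangle-4-\langle n_u\rangle\ge2+n .
$$

By (2.4), $\Sigma-2\kappa=3+n-2cU\le3$. Hence

$$
\begin{aligned}
\frac{2\Sigma}UD\ln M&=3(3+n)\langle\!\langle u\rangle\!\rangle-2-\langle\!\langle n_u\rangle\!\rangle-(\Sigma-2\kappa)\gamma\\
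&\ge(3+2n)\langle\!\langle v\rangle\!\rangle-2-n\ \ge\ \frac{1+2n}4 .
\end{aligned}
$$

This proves (2.8).

Next, (2.5) can be written as $4\pi\Theta_0=e^{-\chi}\partial_{z_h}\ln I_1$. Together with (A.3), this gives (2.6). From $\Theta_0=1/(16\pi sI_1)$ we also obtain

$$
\begin{aligned}
\partial_h\ln\Theta_0&=\tfrac12U(1-3\langle u\rangle)\in[-U,-U/2],\\
z_h\partial_{z_h}\ln\Theta_0&=-1+n-\langle n_u\rangle+\chi(1-3\langle u\rangle)\le-1+n .
\end{aligned} \tag{A.4}
$$

For light quarks, $\langle n_u\rangle\ge\int_0^12u\,n_u\,du\to6a$ as $z_h\to\infty$. So at $h=0$ the logarithmic derivative in the second line tends to $-1$.

## Appendix B. Estimates of the Dilaton

The function $P$ starts at $36ab>2.349$ and rises to a single maximum $3ab(1+2a)^2/(2a-2)<2.66$. It returns to its initial value at $bz^2=(2a-5)/3$, where $z>7.9$. Also $P(10.1)>2$. Thus

$$
P<2.66\ \text{everywhere},\qquad P>2.349\ \text{on }[0,7.9],\qquad P>2\ \text{on }[0,10.1]. \tag{B.1}
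$$

Direct differentiation gives

$$
(z^2P)'=24abz\,\frac{3+(4a-1)bz^2}{(1+bz^2)^3}>0 . \tag{B.2}
$$

### B.1 Proof of (3.4) and (3.5)

For $h\le0.0157$ we have $1.98<p^2<2.7$ on $[0,\zeta]$. So $p$ varies there by a factor less than $1.17$.

Put $\ell=(2h)^{-1/2}$ and $r=\zeta/\ell$. For $r>1$, the areas of the negative and positive parts of $1-\xi^2/\ell^2$ on $[0,\zeta]$ have the ratio $1+r(r^2-3)/2$. At $h=0.0138$ this ratio is less than $0.846<1/1.17$, so $G(\zeta;h)>0$. At $h=0.0157$ it exceeds $1.18$, so $G(\zeta;h)<0$. This proves (3.4).

For $z\le z_0$, the difference $G(z_0;h)-G(z;h)$ is nonincreasing in $h$, by concavity of $p$. It suffices to prove (3.5) at $h=h_*$, where $\ell>5.64$ and $r>1.677$.

If $z_0\le\ell$, the integrand of $G$ is nonnegative and (3.5) is immediate. If $z_0>\ell$, then $10e^{-z_h/4}>5.54$. This gives $z_h<2.4$ and

$$
\zeta-z_0=\int_0^{z_h}2.5e^{-\xi/4}d\xi\ge1.385z_h .
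$$

The mean of $\xi^2/\ell^2-1$ on $[z_0,\zeta]$ is at least its mean on $[\ell,\zeta]$, which is $(r^2+r-2)/3>0.82$. Using $G(\zeta;h_*)=0$, we obtain

$$
G(z_0;h_*)=\int_{z_0}^\zeta\frac{\xi^2/\ell^2-1}{p}\,d\xi\ge\frac{0.82\cdot1.385}{1.65}\,z_h>0.68z_h .
$$

On the other hand, $G(z;h_*)\le z_h/1.53<0.66z_h$. This proves (3.5).

### B.2 The Inequality Used in Theorem 2(b)

Let $h\le0.1$, $z_h\ge3$ and $z\le z_0$. Then $z_0<4.824$, and $p^2>2.08$ on $[0,z_0]$. By (2.3) and (2.7),

$$
D\ln\alpha\le\int_z^{z_0}\frac{2h\xi^2-1}{p}\,d\xi-p(z_0)f(z_h),\qquad f(z)=\frac{1.25z^3e^{-z/4}}{3+0.492z^2}.
$$

If $z_h\ge6.2$, then $z_0<\sqrt5$ and the integral is nonpositive.

Now let $3\le z_h\le6.2$. Since $\ln f$ is concave in $\ln z$, the minimum of $f$ is at an endpoint, and $f>2.14$. Also $\int_{\sqrt5}^{4.824}(\xi^2/5-1)\,d\xi<4.16$. Hence

$$
\sqrt{2.08}\;D\ln\alpha<4.16-2.08\cdot2.14<0 .
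$$

### B.3 Proof of Theorem 3

Here $p$ is taken at $h=0.05$. Define

$$
H(\xi)=\xi-\frac{\xi^3}{60},\qquad\delta=p-\sqrt P=\frac{H'}{10\,(p+\sqrt P)}.
$$

The function $\delta$ changes sign from positive to negative at $\sqrt{20}$. There $H$ has its maximum $H_m=\tfrac23\sqrt{20}\approx2.981$. By (B.1),

$$
|\delta|\ge|H'|/33\ \text{on }[0,\zeta],\qquad|\delta|\le|H'|/30\ \text{on }[0,7.42]. \tag{B.3}
$$

**Part (a).** Since $p^2(17)<0$, we have $5/4\le z_2<17$. Also $\mathfrak z_2<7.42$. Write

$$
\ln\frac{\alpha_2}{\alpha_1}=X-Y,\qquad X=\int_{\mathfrak z_2}^z\delta\,d\xi,\qquad Y=\int_{\mathfrak z_1}^{\mathfrak z_2}\sqrt P\,d\xi .
$$

We first bound $Y$. The inequality $s_1<s_2$ reads

$$
\int_{z_2}^{z_1}\frac{3+n(\xi)}{\xi}\,d\xi>\frac{z_2^2}{40}.
$$

By (2.3), it implies $d=z_1-z_2>z_2^3/(120+62z_2)$. Using $\sqrt P>1.53$ and $1-e^{-d/4}\ge d/(4+d)$, we get

$$
Y>Y_0(z_2),\qquad Y_0(z)=\frac{15.3\,z^3e^{-z/4}}{480+248z+z^3}.
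$$

The function $\ln Y_0$ is concave in $\ln z$, and $Y_0(5/4)>0.027$, $Y_0(3)>0.15$, $Y_0(17)>0.11$. So $Y>0.027$ in all cases, and $Y>0.11$ when $z_2\ge3$.

We bound $X$ in three ranges.

- Let $5/4\le z_2\le2$. By (B.3),
$$X\le\frac{H_m-H(\mathfrak z_2)}{30}-\frac{H_m-H(z_2)}{33}.$$
The right side decreases with $z_2$, because $H'(\mathfrak z_2)\,\mathfrak z'(z_2)>1.3$ and $H'(z_2)\le1$. At $z_2=5/4$ it is less than $0.026$.
- Let $2\le z_2\le3$. Then $z<\mathfrak z_2<6.17$, so $X\le[H_m-H(6.17)]/30<0.025$.
- Let $z_2\ge3$. If $z\le\mathfrak z_2$, the previous bound applies. Otherwise $X\le H_m/30<0.1$.

In each range $X<Y$.

It remains to check the condition on $T$. For $z_h\le5/4$, (2.6) gives $\Theta_0>0.235$. Since $\int_0^1e^{\kappa v}dv\ge e^{\kappa/2}$, (A.1) gives

$$
M\le\frac U6W(1)\le\frac U6e^{(3ab+0.075)U}<0.4 .
$$

So $T<0.235(1-0.4\mu^2)$ forces $z_2>5/4$.

**Part (b).** By (2.3) and (2.6), $T\ge0.55$ implies $z_1<0.6$. Hence $\mathfrak z_1>8.7$.

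For horizons below $0.6$ at $h=0$, (A.3) and (A.4) give

$$
z_h\partial_{z_h}\ln\Theta_0<-0.85,\qquad z_h\partial_{z_h}\ln M>1.8 .
$$

Raising $h$ to $0.05$ at such a horizon lowers $\ln\Theta_0$ by at most $0.018$. It raises $\ln M$ by at most $0.027$.

Consequently, at $h=0.05$, every horizon $z_h\le e^{-0.022}z_1$ has larger $\Theta_0$ and smaller $M$ than the zero-field state. Its temperature therefore exceeds $T$. It follows that $z_1-z_2<0.022\cdot0.6$, and so $\mathfrak z_2-\mathfrak z_1<0.033$.

On $[8.7,\zeta]$ we have $p<1.55$. Therefore

$$
\ln\frac{\alpha_2}{\alpha_1}=-\int_z^{\mathfrak z_1}\delta\,d\xi-\int_{\mathfrak z_1}^{\mathfrak z_2}p\,d\xi\ge\frac{H_m-H(8.7)}{33}-\frac{H_m}{30}-1.55\cdot0.033>0.059-0.052>0 .
$$

As $T\to\infty$, the left side tends to

$$
-\int_0^\zeta\delta\,d\xi\ge\frac{H_m-H(10.1)}{33}-\frac{H_m}{30}>0.2>\ln1.22 .\qquad∎
$$

### B.4 Proof of (3.10)

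The first inequality follows from $P(\mathfrak z)>2$ and $p-\sqrt P\le h/\sqrt P$. For the second, we have $h\le\min(4,1/2z_h^2)$ and $z_h\le30$.

- For $z_h\le1/2$, we have $h/\sqrt P<2.7$, while $3.5e^{-z_h/4}>3$.
- For $1/2\le z_h\le10.1$, we have $h/\sqrt P<0.36/z_h^2$, while $3.5z_h^2e^{-z_h/4}>0.77$.
- For $10.1\le z_h\le30$, (B.2) gives $z_h\sqrt P>14$. So $h/\sqrt P<1/(28z_h)$, while $3.5z_he^{-z_h/4}>0.058>1/28$.
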